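\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}

\title{Dimensionality Reduction for $\ell_1$ Without Level Sets:\\ Short Proofs for Subspace Embeddings and Independence Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Woodruff and Yasuda (COLT, 2021) reduced two doubly exponential bounds for sketching the $\ell_1$-norm to singly exponential ones. We give short proofs of both results, each in a stronger form:
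\begin{enumerate}
\item We give a one-line distribution over matrices $S\in\R^{r\times n}$, with $r=2^{\tilde O(d/(\eps\delta))}$, that preserves the $1$-norm on any fixed $d$-dimensional subspace up to a factor $1\pm\eps$, with probability at least $1-\delta$. The columns of $S$ are i.i.d.\ and have one nonzero entry each. The earlier constructions were either sparse or had a number of rows independent of $n$, and this one is both. The proof consists of three moment estimates. It has no subsampling levels, weight classes or nets.
\item We give a tensor product sketch that estimates the entrywise $1$-norm of a tensor in $(\R^d)^{\otimes q}$, and hence tests independence in a stream, in space $(\eps^{-1}q\log d)^{O(q)}$. This removes a factor of $2^{O(q^2)}$ from their bound.
\end{enumerate}
\end{abstract}

\section{Introduction}

A linear sketch replaces a long vector $y\in\R^n$ by a short vector $Sy\in\R^r$, where the random matrix $S$ is drawn without looking at the data. Such maps can be maintained under updates and added across machines, which explains their role in streaming and distributed algorithms. For the Euclidean norm, the Johnson--Lindenstrauss lemma \cite{JL84} preserves the length of a fixed vector up to $1\pm\eps$, with probability $1-\delta$, using $O(\eps^{-2}\log(1/\delta))$ rows.

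The $1$-norm behaves differently. A median of Cauchy projections estimates $\|y\|_1$ from a small sketch \cite{Ind06}. Much larger sketches appear once we require that the estimate be $\|Sy\|_1$, or that $S$ be a tensor product. These requirements lead to the following two problems.

\paragraph{Subspace Embeddings.}
For every fixed $A\in\R^{n\times d}$ we want, with probability at least $1-\delta$, that $\|SAx\|_1=(1\pm\eps)\|Ax\|_1$ for all $x$. For constant distortion, Wang and Woodruff \cite{WW19} showed that $2^{2^{O(d)}}$ rows suffice and that $2^{\Omega(\sqrt d)}$ are needed. The main theorem of Li, Woodruff and Yasuda \cite{LWY21} gives a sparse embedding with
\[
r=\poly(d,\eps^{-1},\delta^{-1},\log n)^{d/(\eps\delta)}
\]
rows, which can be applied in expected $O(\nnz(A))$ time. By composing with a doubly exponential Cauchy sketch, they deduce a dense embedding with $r=\exp(\tilde O(d/(\eps\delta)))$.

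\paragraph{Independence Testing.}
A stream of tuples from $[d]^q$ defines an empirical distribution $P$ with marginals $P_1,\dots,P_q$. Indyk and McGregor \cite{IM08} asked for a small-space estimate of $\|P-Q\|_1$, where $Q=P_1\otimes\dots\otimes P_q$. Braverman and Ostrovsky \cite{BO10} obtained a $(1\pm\eps)$-approximation in space $(\eps^{-1}\log d)^{q^{O(q)}}$. The second headline result of \cite{LWY21} lowers this to $2^{O(q^2)}(\eps^{-1}q\log d)^{O(q)}$.

\subsection{Our Results}

\noindent\textbf{Subspace Embeddings:} One construction gives both the sparse theorem of \cite{LWY21} and its dense corollary.

\begin{thm}[Restatement of Theorem \ref{thm:main}]
Let $\eps,\delta\in(0,1)$ and $m=32d/(\eps\delta)$. For every $n$ and every integer $r\ge m^{2m}$, there is a random $r\times n$ matrix $S$, with exactly one nonzero entry per column, such that for every $A\in\R^{n\times d}$,
\[
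\Pr\big\{\forall x\in\R^d,\ (1-\eps)\|Ax\|_1\le\|SAx\|_1\le(1+\eps)\|Ax\|_1\big\}\ge1-\delta .
\]
\end{thm}

Here $m^{2m}=\poly(d,\eps^{-1},\delta^{-1})^{d/(\eps\delta)}=\exp(\tilde O(d/(\eps\delta)))$, and forming $SA$ takes $O(\nnz(A))$ arithmetic operations in the worst case.

\medskip
\noindent\textbf{Independence Testing:} A separate short argument gives the second result, without the factor $2^{O(q^2)}$.

\begin{thm}[Restatement of Theorem \ref{thm:indep}]
Let $d,q\ge2$ and $\eps\in(0,1)$. On streams of length $\poly(d^q)$, a one-pass algorithm returns $(1\pm\eps)\|P-Q\|_1$ with probability at least $0.9$. Its space in bits and its update time are both $(\eps^{-1}q\log d)^{O(q)}$.
\end{thm}

We use no lemma of \cite{LWY21}. Beyond elementary probability, the first proof needs only the Rademacher contraction principle, and the second only the Chernoff bound. We do not revisit the auxiliary results of that paper on entrywise embeddings, random design matrices and other distance measures.

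\subsection{Our Techniques}

\subsubsection{Subspace Embeddings}

\paragraph{Multilevel Sketches \cite{VZ12,CW15,LWY21}.}
These sketches subsample the coordinates at geometrically decreasing rates and apply a separate \textsf{CountSketch} \cite{CCF02} at each rate. To reach distortion $1+\eps$, \cite{LWY21} spaces the rates very far apart and shifts them at random. The analysis sorts coordinates into dyadic weight classes and studies every class at every level. Dilation and contraction have separate proofs, and a net passes from single vectors to the subspace. The union bounds over levels and classes introduce $\log n$, which the composition step then removes.

\paragraph{Ingredient 1: One Harmonic Random Variable per Column.}
Let $L=1+\frac12+\dots+\frac1r$. Each of our columns is
\[
\pm\Big(1+\frac Jr\Big)\,e_{J\bmod r},\qquad\text{where}\qquad \Pr(J=j)=\frac1L\Big(\frac1j-\frac1{j+r}\Big),\quad j=1,2,\dots
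\]
This law is chosen so that probability times weight equals $1/(Lj)$. Every window $a<J\le ra$ with $a\ge1$ therefore carries expected weight about $(\ln r)/L\approx1$, wherever it lies.

Informally, a coordinate of size $\lambda$ is seen through one such window, the one with $a=1/\lambda$. If $J$ is far below $1/\lambda$, the coordinate either is negligible or cancels against others in its row. Values far above $r/\lambda$ are too rare to occur. In between, the coordinate has its row essentially to itself. So coordinates of every size are counted once on average. The blurred ends of the window carry weight only $O((\log L)/L)$, with no need for a random shift.

\paragraph{Ingredient 2: A Single Two-Sided Comparison.}
We keep an essential idea of \cite{LWY21}: classify coordinates by a vector of $\ell_1$ leverage scores, which dominates every unit vector of the subspace and has total mass at most $d$. Our four types of column correspond to their four regimes, and they too exploit that the boundary regime is short on a logarithmic scale. The difference is that we never group coordinates. We compare $\|Sy\|_1$ directly with a sum $\sum_iZ_i|y_i|$, where the $Z_i$ are independent with means close to $1$. This handles dilation and contraction together. Each error is bounded in expectation, uniformly over the subspace, so $n$ never enters.

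\subsubsection{Independence Testing}

The algorithm of \cite{LWY21} nests heavy hitter structures, one per mode, and takes a rough initial estimate from the work of Braverman and Ostrovsky. Its accuracy parameter must shrink by a constant factor from each mode to the next, which costs $2^{O(q^2)}$.

We use a stripped-down form of the precision sampling method of Andoni, Krauthgamer and Onak \cite{AKO11}. The pairwise independent $1/u$ weights and the counting of large values are theirs. So is the observation that multiplicative errors pass through such an estimator without being amplified, and they already apply the method to cascaded norms. We drop their heavy hitter step by using the classical fact that a very large heavy-tailed sum is usually close to its largest term. The estimator becomes a single order statistic, and we iterate it over the modes.

\subsection{Additional Related Work}

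With polynomially many rows, Sohler and Woodruff \cite{SW11} obtained distortion $O(d\log d)$ from a Cauchy matrix and an Auerbach basis. Hashing with heavy-tailed weights appears in \cite{MM13,WZ13,WW19}, with uniform hashing and distortion polynomial in $d$. Munteanu, Omlor and Woodruff \cite{MOW23} refine the multilevel analysis for regression, where dilation has to be controlled only at the optimum. Swartworth and Woodruff \cite{SW24} give fast constant-distortion $\ell_1$ sketches for tensors with two or three modes.

\section{Preliminaries}\label{sec:prelim}

We write $\E[X;\mathcal E]$ for the expectation of $X$ times the indicator of $\mathcal E$. Fix $A\in\R^{n\times d}$. Zero rows of $A$ affect neither $\|Ax\|_1$ nor $SAx$, so we assume there are none.

\begin{dfn}[Leverage scores]
Let $\cB=\{Ax:\|Ax\|_1\le1\}$, and let $\lambda_i=\max_{y\in\cB}|y_i|\in(0,1]$.
\end{dfn}

\begin{lem}[Contraction principle; {\cite[Theorem 4.12]{LT91}} for the function $|\cdot|$]\label{lem:contraction}
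If $T\subset\R^n$ is bounded and $\sigma_1,\dots,\sigma_n$ are independent uniform signs, then
\[
\E\sup_{z\in T}\Big|\sum_i\sigma_i|z_i|\Big|\le2\E\sup_{z\in T}\Big|\sum_i\sigma_iz_i\Big|.
\]
\end{lem}

The next lemma is all we need to know about subspaces. Its ingredients are standard in $\ell_1$ row sampling \cite{Tal90,CP15}.

\begin{lem}[Uniform second moment bounds]\label{lem:uniform}
We have $\sum_i\lambda_i\le d$. If $\xi_1,\dots,\xi_n$ are independent, have mean zero, and satisfy $\lambda_i\E\xi_i^2\le v$ for all $i$, then
\[
\textup{(a)}\quad\E\sup_{y\in\cB}\Big|\sum_i\xi_iy_i\Big|\le d\sqrt v,
\qquad\qquad
\textup{(b)}\quad\E\sup_{y\in\cB}\Big|\sum_i\xi_i|y_i|\Big|\le3d\sqrt v .
\]
\end{lem}

\begin{proof}
Among the bases of the column space contained in $\cB$, let $U$ maximize the absolute determinant (an Auerbach basis). By Cramer's rule, every $y\in\cB$ has coefficients in $[-1,1]$ in this basis. Hence every linear functional $f$ satisfies
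\[
\sup_{y\in\cB}|f(y)|\le\sum_{u\in U}|f(u)| .
\]
Taking $f(y)=y_i$ and summing over $i$ gives $\sum_i\lambda_i\le|U|\le d$. Taking $f(y)=\sum_i\xi_iy_i$ gives (a), because $\E f(u)^2\le\sum_i|u_i|\lambda_i\E\xi_i^2\le v$ for each $u\in U$.

For (b), let $\zeta=\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. Conditioned on their absolute values, the $\zeta_i$ have independent uniform signs. Apply Jensen's inequality, then Lemma \ref{lem:contraction} to $T=\{(|\zeta_i|y_i)_i:y\in\cB\}$, and then (a):
\[
\E\sup_{y\in\cB}\Big|\sum_i\xi_i|y_i|\Big|
\le\E\sup_{y\in\cB}\Big|\sum_i\zeta_i|y_i|\Big|
\le2\E\sup_{y\in\cB}\Big|\sum_i\zeta_iy_i\Big|
\le2d\sqrt{2v}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Sparse $(1+\eps)$ $\ell_1$}{Sparse (1+eps) l1} Subspace Embeddings}

This section proves the main theorem.

\begin{thm}\label{thm:main}
Let $\eps,\delta\in(0,1)$, $m=32d/(\eps\delta)$ and $r\ge m^{2m}$. For every $A\in\R^{n\times d}$, the matrix $S$ of Definition \ref{def:sketch} satisfies
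\[
\Pr\big\{\forall x\in\R^d,\ (1-\eps)\|Ax\|_1\le\|SAx\|_1\le(1+\eps)\|Ax\|_1\big\}\ge1-\delta .
\]
\end{thm}

\subsection{The embedding}

\begin{dfn}[Constants]
Let $L=\sum_{k=1}^r1/k$, $K=L^3$ and $\eta=(\ln L)/L$.
\end{dfn}

We have $L-1\le\ln r\le L$, and so $L\ge2m\ln m\ge\max\{d,200\}$. It follows that
\begin{equation}\label{eq:constants}
d\le K,\qquad K^2<r,\qquad \frac5L\le\eta\le\frac{\ln(2m\ln m)}{2m\ln m}\le\frac1m .
\end{equation}

\begin{dfn}[The sketch]\label{def:sketch}
For each $i\in[n]$, independently draw a uniform sign $\sigma_i$ and a positive integer $J_i$ with
\[
\Pr(J_i=j)=\frac1L\Big(\frac1j-\frac1{j+r}\Big).
\]
These probabilities telescope to $1$. Let $w_i=1+J_i/r$, and let $h_i\in[r]$ be congruent to $J_i$ modulo $r$. Column $i$ of $S\in\R^{r\times n}$ has the entry $\sigma_iw_i$ in row $h_i$ and zeros elsewhere.
\end{dfn}

\begin{rem}
To sample a column, first choose the row $k\in[r]$ with probability $1/(Lk)$. Then draw $u$ uniformly from $(0,1]$, and let $J_i$ be the largest integer that is at most $k/u$ and congruent to $k$ modulo $r$.
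\end{rem}

We need two properties of this distribution. For $j\ge1$, $k\in[r]$ and $a>0$,
\begin{equation}\label{eq:basic}
\E[w_i;\,J_i=j]=\frac1{Lj},\qquad\qquad\Pr(J_i>a,\ h_i=k)\le\frac1{La}.
\end{equation}
The first follows by multiplying out. For the second, the probability telescopes to $1/(Lj_0)$, where $j_0$ is the least integer above $a$ that is congruent to $k$. Summing the first identity and comparing with an integral, we get for $0<a\le b$ that
\begin{equation}\label{eq:window}
\frac{\ln(b/a)-1}L\ \le\ \E[w_i;\,a<J_i\le b]\ \le\ \frac{\ln(b/a)+1}L,
\end{equation}
where the lower bound requires $a\ge1$.

\subsection{Notation for analysis}

Put $s_i=\lambda_iJ_i$. We call column $i$
\begin{itemize}
\item \textbf{crowded} if $s_i\le1/K$;
\item \textbf{good} if $K<s_i\le r/K$;
\item \textbf{boundary} if $1/K<s_i\le K$ or $r/K<s_i\le r$;
\item \textbf{dead} if $s_i>r$.
\end{itemize}
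The ratio $b/a$ for each of the three middle intervals does not depend on $\lambda_i$. Thus \eqref{eq:window}, together with \eqref{eq:basic} summed over the $r$ rows, gives
\begin{equation}\label{eq:types}
1-7\eta\le\E[w_i;\,i\text{ good}]\le1,\qquad
\E[w_i;\,i\text{ boundary}]\le9\eta+\frac2L,\qquad
\Pr(i\text{ dead})\le\frac{\lambda_i}L .
\end{equation}

Let $\cC$ be the set of crowded columns. Let $\cI$ be the set of good columns that share their row with no other good column. Let $\cW$ consist of all remaining columns, which we call \emph{wasted}. For $X\subseteq[n]$, let $S_X$ be $S$ with the columns outside $X$ set to zero.

\subsection{Bounding crowded columns}

The crowded columns contribute little because of their random signs.

\begin{lem}\label{lem:crowded}
Let $C=\sup_{y\in\cB}\|S_\cC\,y\|_1$. Then $\E C\le2d/L$.
\end{lem}

\begin{proof}
Fix $k\in[r]$. The entries $\xi_1,\dots,\xi_n$ of row $k$ of $S_\cC$ are independent and have mean zero. By \eqref{eq:basic},
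\[
\E\xi_i^2=\frac1L\sum_j\Big(\frac1j+\frac1r\Big),
\]
where $j$ runs over those terms of $k,\,k+r,\,k+2r,\dots$ that are at most $1/(K\lambda_i)$. The $l$th term of this progression is at least $lk$. So there are at most $1/(kK\lambda_i)$ summands, and each is at most $2/k$. Hence $\lambda_i\E\xi_i^2\le2/(k^2L^4)$. Applying Lemma \ref{lem:uniform}(a) to each row,
\[
\E C\le\sum_{k=1}^r\frac{\sqrt2\,d}{kL^2}=\frac{\sqrt2\,d}L.\qedhere
\]
\end{proof}

\subsection{Bounding wasted columns}

For the wasted columns, a first moment is enough.

\begin{lem}\label{lem:wasted}
Let $W=\sum_{i\in\cW}\lambda_iw_i$. Then $\E\min\{1,W\}\le10d\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:types} and $\sum_i\lambda_i\le d$, a dead column exists with probability at most $d/L$, and the boundary columns contribute at most $d(9\eta+2/L)$ to $W$ in expectation.

It remains to count the good columns that collide. Condition on column $i$. By \eqref{eq:basic} and independence, some other good column lands in row $h_i$ with probability at most $\sum_{i'}\lambda_{i'}/(LK)\le1/L$. Since $\E[w_i;\,i\text{ good}]\le1$, these columns contribute at most $d/L$ in expectation. The three bounds add up to $d(9\eta+4/L)\le10d\eta$.
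\end{proof}

\subsection{Bounding good columns}

Finally, the good columns account for $\|y\|_1$. Define the independent random variables
\[
Z_i=\begin{cases}0&\text{if $i$ is crowded,}\\ w_i&\text{if $i$ is good,}\\ 1&\text{if $i$ is boundary or dead.}\end{cases}
\]

\begin{lem}\label{lem:good}
Let $G=\sup_{y\in\cB}\big|\sum_iZ_i|y_i|-\|y\|_1\big|$. Then $\E G\le10\eta+d/L$.
\end{lem}

\begin{proof}
Since $w_i\ge1$ and $\lambda_i\le1$, \eqref{eq:types} shows that $i$ is boundary or dead with probability at most $9\eta+3/L\le10\eta$. Together with the first estimate in \eqref{eq:types}, this gives $|\E Z_i-1|\le10\eta\le1$.

Next, $\lambda_i|Z_i-1|\le1/K$ always holds. Indeed, the left side is $\lambda_i\le s_i\le1/K$ for a crowded column, $s_i/r\le1/K$ for a good column, and $0$ otherwise. Therefore
\[
\lambda_i\Var Z_i\le\lambda_i\E(Z_i-1)^2\le\frac{\E|Z_i-1|}K\le\frac{\E Z_i+1}K\le\frac3K .
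\]
Lemma \ref{lem:uniform}(b) with $\xi_i=Z_i-\E Z_i$ now gives $\E G\le10\eta+3d\sqrt{3/L^3}\le10\eta+d/L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $y\in\cB$ and write $Sy=S_\cI\,y+S_\cC\,y+S_\cW\,y$. The last two terms have norms at most $C$ and $W$. The columns in $\cI$ occupy distinct rows, so
\[
\|S_\cI\,y\|_1=\sum_{i\in\cI}w_i|y_i|=\sum_iZ_i|y_i|-\sum_{i\in\cW}Z_i|y_i| .
\]
The last sum lies in $[0,W]$, because $0\le Z_i\le w_i$. Hence
\[
D:=\sup_{y\in\cB}\big|\|Sy\|_1-\|y\|_1\big|\ \le\ C+2W+G .
\]
By Lemmas \ref{lem:crowded}, \ref{lem:wasted} and \ref{lem:good}, and then \eqref{eq:constants},
\[
\E\min\{1,D\}\le\frac{3d}L+30d\eta\le31d\eta\le\frac{31d}m<\eps\delta .
\]
As $\eps<1$, Markov's inequality gives $\Pr(D>\eps)\le\delta$. When $D\le\eps$, both inequalities of the theorem hold whenever $\|Ax\|_1=1$, and so for all $x$ by scaling.
\end{proof}

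\section{Independence Testing in the \texorpdfstring{$\ell_1$}{l1} Norm}

This section does not depend on the previous two. Here $d$ is the size of each mode.

\begin{thm}\label{thm:indep}
Let $d,q\ge2$ and $\eps\in(0,1)$. On streams of length $\poly(d^q)$, a one-pass algorithm returns $(1\pm\eps)\|P-Q\|_1$ with probability at least $0.9$. Its space in bits and its update time are both $(\eps^{-1}q\log d)^{O(q)}$.
\end{thm}

\subsection{The sketch}

\begin{dfn}[Constants]
Let $\gamma=\eps/(10q)$, let $p$ be the least power of two with $p\ge(32d/\gamma^4)^2$, let $H=\sum_{j=1}^p1/j$, and let $t=\lceil H^2/\gamma^3\rceil$.
\end{dfn}

Then $t=(\eps^{-1}q\log d)^{O(1)}$. Since $H\le1+\ln p\le4p^{1/4}$, we also have $t\le32\sqrt p/\gamma^3\le\gamma p/d$. In particular, $d/p\le\gamma/t$ and $\ln t\le H$.

\begin{dfn}[Sketch and estimator for one mode]
Let $g:[d]\to[p]$ have uniform, pairwise independent values, and put $c_i=\lfloor p/g(i)\rfloor$. Let $T$ be a $t^2\times d$ matrix whose rows are independent copies of $(c_1,\dots,c_d)$. For a list $z$ of $t^2$ nonnegative numbers, let $\phi(z)$ be its $t$th largest entry divided by $t$.
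\end{dfn}

A random affine map over $\mathbb F_2$ serves as $g$ and takes $O(\log^2p)$ bits to store.

\subsection{Estimation along one mode}

\begin{lem}\label{lem:onemode}
Let $x_1,\dots,x_d$ be vectors in a normed space, and let $z_k=\|\sum_iT_{ki}x_i\|$ for $k\in[t^2]$. With probability at least $1-0.1\,t^{-2q}$, we have $\phi(z)=(1\pm5\gamma)\sum_i\|x_i\|$.
\end{lem}

\begin{proof}
The claim is trivial if all $x_i$ are zero. Otherwise discard the zero vectors and scale so that $\sum_i\|x_i\|=1$. Consider one row $c$ of $T$, and put
\[
R=\Big\|\sum_ic_ix_i\Big\|,\qquad Y_i=c_i\|x_i\|,\qquad M=\max_iY_i,\qquad\Delta=\sum_iY_i-M .
\]
The triangle inequality gives $|R-M|\le\Delta$. Since $\Delta\le\sum_{j\ne i}Y_j$ for every $i$, we have $\Delta^2\le\sum_iY_i\sum_{j\ne i}Y_j$. Pairwise independence and $\E c_i\le H$ give $\E\Delta^2\le H^2$, and so $\Pr(\Delta>\gamma t)\le H^2/(\gamma t)^2\le\gamma/t$.

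For $a\ge1$, the probability $\Pr(c_i\ge a)=\lfloor p/\lceil a\rceil\rfloor/p$ lies between $1/a-1/a^2-1/p$ and $1/a$. Take $a=s/\|x_i\|$ with $s\ge1$. The first two Bonferroni inequalities and pairwise independence give
\[
\frac1s-\frac2{s^2}-\frac dp\ \le\ \Pr(M\ge s)\ \le\ \frac1s .
\]
Use this with $s=(1+3\gamma)t$ and with $s=(1-4\gamma)t$. As $\gamma\le1/20$ and $8/t\le\gamma$,
\begin{align*}
\Pr\big(R>(1+4\gamma)t\big)&\le\frac1{(1+3\gamma)t}+\frac\gamma t\le\frac{1-\gamma}t,\\
\Pr\big(R\ge(1-5\gamma)t\big)&\ge\frac{1+4\gamma}t-\frac8{t^2}-\frac{2\gamma}t\ge\frac{1+\gamma}t .
\end{align*}
Among the $t^2$ independent rows, the first event therefore occurs at most $(1-\gamma)t$ times in expectation, and the second at least $(1+\gamma)t$ times. By the Chernoff bound, except with probability $2e^{-\gamma^2t/3}$, the first occurs fewer than $t$ times and the second at least $t$ times. In that case $1-5\gamma\le\phi(z)\le1+4\gamma$. Finally,
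\[
\gamma^2t/3\ge H^2/(3\gamma)\ge3qH^2\ge2q\ln t+3,
\]
and $2e^{-3}<0.1$.
\end{proof}

\subsection{Estimation of the distance to independence}

Define $\Phi$ recursively on tensors whose modes all have size $t^2$. For a scalar, $\Phi$ is the absolute value. For a tensor $Y$ with slices $Y_1,\dots,Y_{t^2}$ along its first mode, let $\Phi(Y)=\phi(\Phi(Y_1),\dots,\Phi(Y_{t^2}))$. Let $T^1,\dots,T^q$ be independent copies of $T$.

\begin{lem}\label{lem:tensor}
Let $0\le l\le q$ and $X\in(\R^d)^{\otimes l}$. Except with probability at most $0.1\,t^{-2q}\sum_{0\le j<l}t^{2j}$,
\[
(1-5\gamma)^l\|X\|_1\le\Phi\big((T^1\otimes\dots\otimes T^l)X\big)\le(1+5\gamma)^l\|X\|_1 .
\]
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Let $X_1,\dots,X_d$ be the slices of $X$ along the first mode, and let $V_k=\sum_iT^1_{ki}X_i$. Since $\|X\|_1=\sum_i\|X_i\|_1$, Lemma \ref{lem:onemode} gives
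\[
\phi(\|V_1\|_1,\dots,\|V_{t^2}\|_1)=(1\pm5\gamma)\|X\|_1
\]
except with probability $0.1\,t^{-2q}$. The $k$th slice of the sketched tensor is $Y_k=(T^2\otimes\dots\otimes T^l)V_k$. Condition on $T^1$ and apply the induction hypothesis to each of the $t^2$ fixed tensors $V_k$. If all of these applications succeed, every $\Phi(Y_k)$ lies between $(1-5\gamma)^{l-1}\|V_k\|_1$ and $(1+5\gamma)^{l-1}\|V_k\|_1$. The claimed bounds follow because $\phi$ is monotone and positively homogeneous. A union bound gives the failure probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Let $S=T^1\otimes\dots\otimes T^q$, which has $t^{2q}$ rows, and let $N$ be the length of the stream. Maintain $N$, the tensor $S(NP)$, and the vectors $T^l(NP_l)$ for $l\in[q]$. When $(i_1,\dots,i_q)$ arrives, compute the columns $T^le_{i_l}$ from the hash functions. Add each column to its vector, and add their tensor product to $S(NP)$. At the end of the stream, form
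\[
Y=N^{q-1}S(NP)-\bigotimes_{l=1}^qT^l(NP_l)=N^q\,S(P-Q)
\]
and output $\Phi(Y)/N^q$. We have $(1-5\gamma)^q\ge1-\eps$ and $(1+5\gamma)^q\le e^{\eps/2}\le1+\eps$. So Lemma \ref{lem:tensor} with $X=P-Q$ shows that the output is correct with probability at least $0.9$.

The algorithm stores $qt^2$ hash functions and $O(t^{2q})$ integers of absolute value at most $(Np)^q$. An update touches each of them once. Since $N=\poly(d^q)$, the space and the update time are at most $t^{2q}\poly(q,\log p)=(\eps^{-1}q\log d)^{O(q)}$.
\end{proof}

\end{document}
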